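# The High-Energy Two-Loop On-Shell Action to All Orders in Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the ultra-relativistic limit of the third post-Minkowskian (3PM) on-shell action of two Kerr black holes, in its first self-force sector, to all orders in both spins. A dispersion relation in the Lorentz factor reduces the two-loop problem to an angular integral of tree-level Compton amplitudes. After a shift of the impact parameter the two spins contribute additively, through one function that we give in closed form. For arbitrary orientations this fixes every term through quartic order in *each* spin, reaching total order eight. At higher orders the Compton amplitude contains contact terms, whose effect we determine for spins transverse to the motion. The limit then exists to all orders whenever the amplitude grows at most quadratically in the Regge limit, and the contact terms add an explicit tail integral. The known high-energy angle through total order four is reproduced.

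## 1 Introduction

Perturbative scattering data are now a standard input to models of binary black holes, and the post-Minkowskian (PM) expansion supplies them at arbitrary Lorentz factor $\gamma$. A compact carrier of these data is the on-shell action $N=\langle0|(-\mathrm i\log\hat S)|0\rangle$, also called the Magnusian [1, 2]. Its first term beyond test-body dynamics is proportional to $G^3m_1^2m_2^2$. This is the first self-force (1SF) sector at 3PM order.

Without spin this term was obtained in refs. [3, 4]. Spin was added at quadratic order in ref. [5], and at quartic order on one body in ref. [6]. Haddad, Jakobsen, Mogull and Plefka [1] then completed total order four on two bodies, using Worldline Quantum Field Theory. Bjerrum-Bohr, Chen, Papadimos and Zhang [7] have since reached total order five for aligned spins, with one spin kept to quadratic order. Low spin orders are also available at 4PM [8]. The radiative part of the 3PM action is known to all orders in spin [6, 7, 9], but the conservative 1SF part has only been computed order by order.

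At high energy the conservative and radiative parts each contain $\log\gamma$. The logarithms cancel, and without spin one recovers the result of Amati, Ciafaloni and Veneziano (ACV) [10]. For aligned spins, with $a_\pm=a_1\pm a_2$ and total energy $E$, the 3PM angle found in ref. [1] tends to

$$
\frac{32}{3}\Big(\frac{GE}{|b|}\Big)^3\Big(1-\frac{3a_+}{|b|}+\frac{123a_+^2+3a_-^2}{20|b|^2}-\frac{85a_+^3+3a_+a_-^2}{8|b|^3}+\frac{4647a_+^4+162a_+^2a_-^2+27a_-^4}{280|b|^4}+\dots\Big).\tag{1.1}
$$

Ref. [7] conjectured that the cancellation of the leading high-energy terms persists at all orders in spin.

In this paper we derive the high-energy limit of the 1SF action to all orders in both spins. We explain the coefficients in eq. (1.1), sum their continuation, extend it to misaligned spins, and identify how Compton contact terms enter. We do not obtain the full velocity dependence, and we do not treat the probe sectors.

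Several ingredients are borrowed. Extracting the real two-loop phase from a logarithm in its imaginary part goes back to ACV [4, 10], and our form of this relation is a derivative dispersion relation [11]. We use expansion by regions [12], order by order in spin, and the gravitational method of virtual quanta [13]. The Kerr waveform in multi-Regge kinematics was studied in ref. [14]. That regime turns out only to shift the impact parameter. The remaining spin dependence comes from gravitons scattered through wide angles.

Section 2 collects the building blocks, and section 3 derives the dispersion relation. Section 4 computes the logarithms it requires, and section 5 treats contact terms. The results and checks are in section 6.

## 2 On-shell action and Compton amplitudes

### 2.1 The 1SF sector

Let body 2 move along the unit vector $\mathbf e$ in the rest frame of body 1, with $\gamma=\cosh\eta$ and impact parameter $b=b_2-b_1$. We write transverse vectors as complex numbers, so that $\mathbf e\times V$ becomes $\mathrm iV$. The rest-frame spin $\mathbf a_i=\mathbf S_i/m_i$ has transverse part $a_i$ and longitudinal part $a_{i\parallel}$. Up to a $b$-independent term, the 1PM action is [15]

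$$
N^{(1)}=-Gm_1m_2\sum_\pm\frac{e^{\pm2\eta}}{\sinh\eta}\log|b\pm\mathrm i(a_1+a_2)| .\tag{2.1}
$$

At large $\gamma$ it depends only on

$$
B:=b+\mathrm i(a_1+a_2).\tag{2.2}
$$

The 1SF diagrams contain one graviton that can go on shell. Its momentum is $k=\ell_1+\ell_2$, where $\ell_i\cdot v_i=0$. With $\omega_i=k\cdot v_i$ and $x_i=\omega_i/\sqrt{\gamma^2-1}$,

$$
-\ell_1^2=\ell_{1\perp}^2+x_2^2,\qquad-\ell_2^2=\ell_{2\perp}^2+x_1^2,\qquad-k^2=k_\perp^2+x_1^2+x_2^2-2\gamma x_1x_2 .\tag{2.3}
$$

The other gravitons carry $\ell_1-q$ and $\ell_2+q$, with $q$ conjugate to $b$. Worldline propagators are inverse powers of $\omega_i$. We integrate in $D=4-2\epsilon$ dimensions.

Ref. [1] assigns weights $2/3$ and $1/3$ to the two relative causality flows on the worldlines. Write each retarded or advanced propagator as its principal value plus or minus half a causality cut. Terms with an odd number of cuts are odd under time reversal and are absent from $N$. Two cuts on the same worldline, or a worldline cut together with a graviton cut, leave scaleless integrals. Hence

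$$
N_{\rm1SF}=\operatorname{Re}\mathcal F+\mathcal G .\tag{2.4}
$$

Here $\mathcal F$ is the sum of diagrams with principal-value worldline propagators and a Feynman propagator for $k$. The term $\mathcal G$ has one cut on each worldline. A causality cut is a Poisson bracket [1, 2], so up to a numerical factor that we will not need,

$$
\mathcal G\propto\Pi_1^{IJ}\,\Pi_2^{KL}\;\partial_IN^{(1)}\;\partial_J\partial_KN^{(1)}\;\partial_LN^{(1)},\tag{2.5}
$$

where $\Pi_i$ is the Poisson tensor of body $i$.

Cutting the line $k$ gives $\operatorname{Im}\mathcal F=\bar n/2$. The mean number of emitted gravitons, $\bar n$, is the phase-space integral of $|W|^2$, where $W$ is the tree-level waveform. For $b\neq0$, $W$ is fixed by its residues at $\ell_i^2=0$. Each residue is a three-point amplitude on one body times a Compton amplitude on the other [16].

### 2.2 Compton amplitudes

Consider a graviton of frequency $\omega$ scattering off a body at rest. Give its incoming and outgoing directions the stereographic coordinates $(\alpha,\bar\alpha)$ and $(z,\bar z)$, centred on $\mathbf e$. For complex directions the barred and unbarred coordinates are independent. Define

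$$
\xi=\frac{(z-\alpha)(\bar z-\bar\alpha)}{(1+z\bar z)(1+\alpha\bar\alpha)},\qquad y(\alpha,\bar\alpha)=\omega\,\frac{\alpha\bar a+\bar\alpha a+(1-\alpha\bar\alpha)a_\parallel}{1+\alpha\bar\alpha},\tag{2.6}
$$

so that $\xi=\sin^2(\vartheta/2)$ for deflection angle $\vartheta$. Set $y_\ell=y(\alpha,\bar\alpha)$, $y_k=y(z,\bar z)$, $w=y(\alpha,\bar z)$ and $\tau=\xi\,\mathbf a^2\omega^2$. The Kerr amplitudes [17, 18], normalised by $\mathrm d\sigma/\mathrm d\Omega=|f|^2$, are

$$
f_{++}=\frac{Gm\,\Xi}{\xi}\,e^{y_\ell+y_k-2w}+\Delta,\qquad f_{-+}=\frac{Gm\,\Xi}{\xi}\Big(\frac{z-\alpha}{1+\alpha\bar z}\Big)^4e^{y_\ell-y_k},\tag{2.7}
$$

with $\Xi=(1+\alpha\bar z)^4/[(1+\alpha\bar\alpha)(1+z\bar z)]^2$. The second label is the incoming helicity, and parity gives the other two amplitudes.

The term $\Delta$ starts at fifth order in spin. It cancels the spurious pole at $1+\alpha\bar z=0$ and contains the contact terms. We allow any conservative choice of the form [18, 19]

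$$
\Delta=Gm\,\Xi\sum_{s+2l\ge4}w^s(\mathbf a^2\omega^2)^l\,P_{sl}(y_\ell,y_k,\tau),\tag{2.8}
$$

with polynomials $P_{sl}$ at each spin order. As usual, $f_{-+}$ is kept exponential.

The *Regge limit* is $\omega\to\infty$ at fixed $\omega\alpha,\omega\bar\alpha,\omega z,\omega\bar z$, order by order in spin. In this limit $f_{-+}=\mathcal O(\omega^{-2})$ and

$$
f_{++}-\Delta=\frac{Gm}{(z-\alpha)(\bar z-\bar\alpha)}\,e^{\omega(z-\alpha)\bar a-\omega(\bar z-\bar\alpha)a}+\mathcal O(\omega).\tag{2.9}
$$

The first term is $\mathcal O(\omega^2)$. It is the amplitude of a spinless body displaced by $-\mathrm ia$.

We call the amplitude *eikonal* if $\Delta=\mathcal O(\omega)$ in this limit, and *Regge-bounded* if $\Delta=\mathcal O(\omega^2)$. Kerr is eikonal through quartic order for every orientation, since $\Delta=0$ there. For $a_\parallel=0$, appendix B constructs an amplitude that is free of spurious poles and eikonal at all orders.

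## 3 A dispersion relation in the Lorentz factor

Let $Y=\log\gamma$. We will show that, at each order in spin, the large-$\gamma$ expansions obey

$$
\operatorname{Im}\mathcal F\sim\sum_j\gamma^jP_j(Y)\quad\Longrightarrow\quad\operatorname{Re}\mathcal F\sim\sum_j\gamma^j\tan\Big(\frac\pi2\partial_Y\Big)P_j(Y).\tag{3.1}
$$

Explicit powers of $\gamma$ and $\sqrt{\gamma^2-1}$ in the integrand are real and expand without logarithms, so they may be set aside. By eq. (2.3), what remains is a sum of integrals

$$
I(\gamma)=\int\frac{\mathrm d\mu}{k_\perp^2+x_1^2+x_2^2-2(\gamma+\mathrm i0)x_1x_2},\tag{3.2}
$$

where $\mathrm d\mu$ is real and independent of $\gamma$. We may take $\mathrm d\mu$ to have the same parity $\sigma=\pm1$ in $x_1$ and in $x_2$, as $I$ vanishes otherwise.

The function $I$ is analytic away from the real cuts $|\gamma|\ge1$, is real between them, and satisfies $I(-\gamma)=\sigma I(\gamma)$. At $\gamma=\mathrm i\rho$ with $\rho>0$, it is therefore real for $\sigma=1$ and imaginary for $\sigma=-1$.

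Measure momenta in units of $|q|$. The regions at large $\gamma$ are listed below. Variables not shown are of order one, and each of the last three regions has a mirror image under $1\leftrightarrow2$.

| Region | Scaling | Jacobian |
|---|---|---|
| hard | none | $1$ |
| $\mathrm F_1$ | $x_1\sim1/\gamma$ | $\rho^{-1}$ |
| $\mathrm U_1$ | $x_1\sim1/\gamma$, and $\ell_{2\perp}$ or $\ell_{2\perp}+q\sim1/\gamma$ | $\rho^{-3+2\epsilon}$ |
| $\mathrm C_1$ | $x_2\sim\ell_{1\perp}\sim\gamma$ | $\rho^{3-2\epsilon}$ |

To see that the list is complete, note that outside the hard region $\gamma x_1x_2$ must balance the rest of $k^2$. The integral over $x_1/x_2$ is scaleless unless one of them, say $x_2$, is of the largest scale present. Then $x_1\sim x_2/\gamma$, and the overall scale must be fixed by $x_2\sim1$ or by $x_1\sim1$. The first case gives $\mathrm F_1$ and $\mathrm U_1$, and the second gives $\mathrm C_1$. All other scalings are scaleless or polynomial in $q$.

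In the hard region $1/k^2$ is expanded in $1/(\gamma x_1x_2)$. The integral factorises into two three-dimensional one-loop integrals. Those odd in $x_i$ vanish by the principal-value prescription, and the even ones are finite multiples of odd powers of $|q|$. At spin order $n$ their product has degree $n$ in $q$, with at most $n$ factors of $q$ contracted with spins. It is therefore a polynomial as $\epsilon\to0$ and does not contribute at $b\ne0$.

In every other region, rescale the small or large variables by $\rho$. The Jacobian is an odd power of $\rho$, up to regulators. The rescaled $x_i$ supplies a power of parity $\sigma$. The rest of the expansion runs in $\rho^{-2}$, because terms odd in a rescaled transverse momentum integrate to zero.

Each term is thus proportional to $\rho^{j+\delta}$ with $(-1)^j=-\sigma$. Here $\delta$ is a combination of $\epsilon$ and the exponent of a rapidity regulator $|x_1/x_2|^\nu$. The reality condition fixes the term to be

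$$
\mathrm iC\gamma^j(-\mathrm i\gamma)^\delta,\qquad C\in\mathbb R .\tag{3.3}
$$

Its real part is $\tan(\pi\delta/2)$ times its imaginary part. Since $\partial_Y$ acts on $\gamma^\delta$ as $\delta$, summing the regions and removing the regulators gives eq. (3.1).

Both terms in eq. (2.4) have infrared poles. To remove them we compare with a *spinless* reference system, labelled $0$, that has the same masses and velocities. We choose its impact parameter $B_*$ so that the two $D$-dimensional 1PM impulses $Q$ coincide. The expansion of $B_*$ at large $\gamma$ has no logarithms, so eq. (3.1) holds for the reference too. In four dimensions eq. (2.1) gives $B_*=B+\mathcal O(\gamma^{-4})$.

By Weinberg's theorem the leading soft waveform depends on the spins only through $Q$. The difference $\delta\bar n=\bar n-\bar n_0$ is therefore finite and can be computed in four dimensions. Appendix A shows that $\mathcal G-\mathcal G_0$ is finite and $\mathcal O(\gamma)$. The spinless action tends to $32G^3m_1^2m_2^2\gamma^2/(3|b|^2)$, which is the ACV term in eq. (1.1) [3, 4, 10]. Thus

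$$
N_{\rm1SF}=\frac{32G^3m_1^2m_2^2\gamma^2}{3|B|^2}+\frac12\tan\Big(\frac\pi2\partial_Y\Big)\delta\bar n+\mathcal O(\gamma),\tag{3.4}
$$

where $\partial_Y$ acts only on logarithms. From here on, error terms may contain powers of $Y$. Although $\delta\bar n$ grows with high powers of $\gamma$ at high spin orders, only its logarithms matter.

## 4 Logarithms in the graviton number

In this section both Compton amplitudes are eikonal, except where stated otherwise.

In the regions $\mathrm F_i$ one Compton amplitude is at fixed energy and the other is in its Regge limit, so these regions are $\mathcal O(\gamma^2)$. In four dimensions $\mathrm U_i$ combines with $\mathrm F_i$ to give the logarithms of Bessel functions $K_m(x_i|b|)$ at small $x_i$. Their coefficient is a residue at small exchanged transverse momentum. It is proportional to the curvature of the exchanged wave, and so is suppressed by at least $x_i^2\sim\gamma^{-2}$.

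Every other logarithm comes from a term in the integrand that is scale invariant along an overlap between regions. Soft overlaps cancel in $\delta\bar n$. Up to mirror images, three overlaps remain:

* **Central**, between $\mathrm F_1$ and $\mathrm F_2$: $k_\perp|b|\sim1$ and $\omega_1|b|,\ \omega_2|b|\gg1$.
* **Forward**, between $\mathrm C_1$ and $\mathrm F_2$: $\omega_1|b|\sim\gamma$ and $1/\gamma\ll|z|\ll1$.
* **Compton**, between $\mathrm F_1$ and $\mathrm C_1$: $1\ll\omega_1|b|\ll\gamma$ at fixed $z$.

The last two are limits of $\mathrm C_1$. There only the pole at $\ell_2^2=0$ is unexpanded, so $W$ describes Compton scattering of the field of body 2 by body 1.

Put $\omega=\omega_1$ and $x=x_1$, and let $\zeta$ be the transverse position. At large $\gamma$ the tidal field of a spinless body 2 is $E_{ij}=-\frac12[\partial_i\partial_jH]^{\rm TF}$, where $H=8Gm_2\gamma K_0(x|\zeta-b|)$ and TF denotes the transverse trace-free part. Such a wave has $|h_{ij}|=2|E_{ij}|/\omega^2$ and carries $\omega|h_{ij}|^2\mathrm d\omega/(32\pi^2G)$ gravitons per unit area. Spin acts on each helicity by the Newman–Janis shift. Therefore

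$$
\mathrm d\bar n=\frac{2Gm_2^2\gamma^2}{\pi^2}\frac{\mathrm d\omega}{\omega^3}\,\mathrm d\Omega\sum_{h'}\Big|\sum_hf_{h'h}\psi_h\Big|^2_{\zeta=0},\tag{4.1}
$$

$$
\psi_+=2\,\partial_\zeta^2K_0\Big(x\sqrt{(\zeta-b-\mathrm ia_2)(\bar\zeta-\bar b-\mathrm i\bar a_2)}\Big),\tag{4.2}
$$

and $\psi_-$ is the parity image of $\psi_+$. The amplitudes act on $\psi_h$ through $\omega\bar\alpha\to-\mathrm i\partial_\zeta$ and $\omega\alpha\to-\mathrm i\partial_{\bar\zeta}$. A longitudinal spin multiplies $\psi_h$ by an exponential of $\pm xa_{2\parallel}$. Keeping $\gamma$ finite only changes the constants in these formulae by factors $1+\mathcal O(\gamma^{-2})$.

### 4.1 Central and forward overlaps

In the central overlap $x_i\to0$ and both Compton amplitudes take the form (2.9). Eq. (4.2) becomes the field of a spinless body at $b+\mathrm ia_2$, and likewise body 1 acts as a spinless source at $-\mathrm ia_1$. Both residues of $W$, and hence $W$ itself, are those of spinless bodies separated by $B$. The leading integrand of $\delta\bar n$ therefore vanishes.

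The corrections are an expansion in $1/\omega_1$ and $1/\omega_2$. Scale invariance along the overlap requires equal powers of the two, and $\omega_1\omega_2\simeq\gamma k_\perp^2/2$. The resulting logarithms are $\mathcal O(\gamma)$.

In the forward overlap $\omega\sim\gamma$ and $\alpha\sim1/\gamma$, and the prefactor of eq. (4.1) is of order one. Consider a term of $|f|^2$ with $j$ powers of $\omega\mathbf a_1$. By eq. (2.9) its total degree in the angles is $j+r-4$, with $r\ge0$. A logarithm requires degree $-2$ in $z,\bar z$. This leaves degree $j+r-2$ in the incoming angles, so the term has size $\gamma^{2-r}$.

For $r=0$ the $z$-dependent exponential in eq. (2.9) is a phase and cancels in the modulus. The degree in $z,\bar z$ is then at most $-4$, and no logarithm arises. Forward logarithms are thus also $\mathcal O(\gamma)$.

### 4.2 Compton overlap

Here $x|b|\ll1$. Corrections in $x=\omega/\gamma$ cost powers of $\gamma$ in any scale-invariant term, so we may set $\psi_+=(\zeta-b-\mathrm ia_2)^{-2}$. This function is holomorphic, which sets $\alpha=0$. We drop the label on $a_1$ and begin with the exponential parts of eq. (2.7).

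The variable $\bar\alpha$ now appears in only two places. The factor $e^{\omega\bar\alpha a}$ shifts $b+\mathrm ia_2$ to $B$. Expanding the pole $1/(\bar z-\bar\alpha)$ then gives

$$
\begin{pmatrix}f_{++}\\f_{-+}\end{pmatrix}\psi_+=\frac{Gm_1}{|z|^2(1+|z|^2)}\sum_{p\ge0}\frac{(p+1)!}{B^{p+2}}\Big(\frac{-\mathrm i}{\omega\bar z}\Big)^p\begin{pmatrix}e^{X_+}\\z^4e^{X_-}\end{pmatrix}.\tag{4.3}
$$

With $\xi=|z|^2/(1+|z|^2)$, the exponents satisfy

$$
\operatorname{Re}X_+=-\omega\xi\,(\bar za+z\bar a+2a_\parallel),\qquad X_-=-\omega\big[(1-\xi)(\bar za+z\bar a)-2\xi a_\parallel\big].\tag{4.4}
$$

By eq. (4.1), the logarithm comes from the $\omega^2$ term of the squared amplitude. Take order $p$ from the amplitude, order $p'$ from its conjugate, and $(\bar za)^r(z\bar a)^{r'}a_\parallel^{s}$ from the exponential. The power of $\omega$ requires $r+r'+s-p-p'=2$. The azimuthal integral requires $r-p=r'-p'$. Hence

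$$
s=2m,\qquad p=r+m-1,\qquad p'=r'+m-1 .\tag{4.5}
$$

The remaining powers of $z$ combine to $|z|^{2-2m}$, and the squared prefactor in eq. (4.3) is $G^2m_1^2(1-\xi)^4/\xi^2$. Introduce

$$
u=\frac{\mathrm ia}{B},\qquad\lambda=\frac{a_\parallel}{|B|}.\tag{4.6}
$$

Using $\mathrm d\Omega=2\,\mathrm d\xi\,\mathrm d\phi$, the $\omega^2$ term of $\int\mathrm d\Omega\,|f_{++}\psi_+|^2$ is $4\pi G^2m_1^2\omega^2\,\Sigma/|B|^2$, where

$$
\Sigma(u,\lambda)={\sum_{m,r,r'\ge0}}'\;\frac{(r+m)!\,(r'+m)!}{r!\,r'!\,(2m)!}(2u)^r(2\bar u)^{r'}(4\lambda)^{2m}\int_0^1\!\mathrm d\xi\,\xi^{r+r'+m-1}(1-\xi)^{m+3}.\tag{4.7}
$$

The prime imposes $r,r'\ge1$ when $m=0$. Every integral converges, so there is no double logarithm.

For $f_{-+}$ the same steps give the same coefficients, with integrand $\xi^{m+3}(1-\xi)^{r+r'+m-1}$. The two channels therefore contribute equally. A reflection exchanges the incoming helicities and sends $(u,\lambda)$ to $(\bar u,-\lambda)$, which leaves $\Sigma$ unchanged. All four helicity amplitudes thus give the same result.

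The two incoming helicities do not interfere. The product $\psi_+\overline{\psi_-}$ is holomorphic, so at order $n$ in $\mathbf a_1$ its scale-invariant term would be proportional to $(b+\mathrm ia_2)^{-n-2}$. No polynomial of degree $n$ in $\mathbf a_1$ can make this invariant under rotations about $\mathbf e$.

Finally, $\Delta$ does not contribute here, *whatever its Regge behaviour*. Label a term of $f_{++}$ by its spin order $j$, its power $p$ of $\bar\alpha$, and its azimuthal charge $c$, defined as the power of $z$ minus that of $\bar z$.

* In the exponential amplitude the pole gives $c=p$, and each factor of spin lowers $c-p$ by at most one. Hence $j-p+c\ge0$.
* In eq. (2.8) at least four powers of spin sit in $w$ or $\mathbf a^2\omega^2$, which cannot raise $p+c$. Every other power raises it by at most one. Hence $j-p-c\ge4$, and similarly $j-p\ge4$.

A logarithm requires $c=c'$ and $(j-p)+(j'-p')=2$. The inequalities make this sum at least 4 if one factor comes from $\Delta$, and at least 8 if both do.

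The frequency integral over the overlap is $\int\mathrm d\omega/\omega=Y$. Including both bodies,

$$
\delta\bar n\big|_{\log}=\frac{32G^3m_1^2m_2^2\gamma^2}{\pi|B|^2}\big[\Sigma(u_1,\lambda_1)+\Sigma(u_2,\lambda_2)\big]\,Y+\mathcal O(\gamma).\tag{4.8}
$$

## 5 Contact terms

We now take transverse spins, $a_{i\parallel}=0$, and drop the eikonal condition. The Compton overlaps are unchanged, as just shown.

In the forward overlap $\Delta_1$ interferes with the pole of the conjugate amplitude, located at that factor's incoming direction $(\alpha',\bar\alpha')$. For a power series $g$, the coefficient of $1/|z|^2$ in the large-$z$ expansion of $g(z,\bar z)/[(z-\alpha')(\bar z-\bar\alpha')]$ is $g(\alpha',\bar\alpha')$. At that point the spin exponential equals one. Terms quadratic in $\Delta_1$ have no pole and give no logarithm. Since $\int\mathrm d\Omega/|z|^2=8\pi Y$ on the overlap, eqs. (3.4) and (4.1) add to the action

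$$
T_1=8G^2m_1m_2^2\gamma^2\int_0^\infty\frac{\mathrm d\omega}{\omega^3}\,\operatorname{Re}\big[\Delta_1\,\psi_+\overline{\psi_+}\big]_{\zeta=0}+\text{parity image}.\tag{5.1}
$$

Here $\Delta_1$ is taken at leading Regge order. Its outgoing direction acts on $\overline{\psi_+}$ through $\omega z\to\mathrm i\partial_{\bar\zeta}$ and $\omega\bar z\to\mathrm i\partial_\zeta$. Eq. (5.1) is the 2PM action of $\Delta_1$, with its integrand weighted by the familiar tail factor $2\pi Gm_1\omega$ [20].

It remains to examine the central overlap. For the rest of this section $k$ and $\ell_i$ denote complex transverse components. The leading spinless waveform is the Lipatov vertex [14, 21], which for positive helicity reads

$$
W_0\propto\frac1{k^2}\Big(\frac{\ell_1\bar\ell_2}{\bar\ell_1\ell_2}-1\Big).\tag{5.2}
$$

In impact-parameter space, with the origin at the displaced body 1, $k^2W_0$ is the Fourier transform of $\bar\zeta^{-2}(\zeta-B)^{-2}$. The helicity conventions of the two rest frames differ by the phase $(\bar k/k)^2$.

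**Both amplitudes Regge-bounded.** Appendix B shows that the $\omega^2$ term of $\Delta_1$ is then divisible by $w^2$. Each factor of $w$ annihilates $\psi_+\overline{\psi_+}$ at $x=0$, so eq. (5.1) converges at small $\omega$.

In the central overlap $w\propto\bar k$, so the contact part of $W$ is $\bar k^2$ times a polynomial. Its interference with $W_0$ is a differential operator acting on $\bar\zeta^{-2}(\zeta-B)^{-2}$, smeared around $\zeta=0$ by the cutoff on $|k|$. A cutoff-independent part would need a term of degree zero and azimuthal charge zero, that is, a constant. Every term instead contains a negative power of $\bar\zeta$ or a delta function.

Products of two contact terms are polynomial in $k,\bar k$, because the factor $k^2$ cancels the denominator of the helicity phase. They give only pure powers of the cutoff or terms supported at $b=0$. The central overlap therefore adds nothing, and the whole correction at order $\gamma^2$ is $T_1+T_2$.

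**Body 2 eikonal, and $\Delta_1\sim\omega^J$ with $J>2$.** No positive power of $\omega_2$ occurs in the central expansion, so its scale-invariant terms remain $\mathcal O(\gamma^2)$. Bessel logarithms in $\mathrm F_2$ are at most $\mathcal O(\gamma^{J-2})$. The $\gamma^J$ term of the action is therefore $T_1$, and nothing grows faster.

A logarithm in $N_{\rm1SF}$ would need a double logarithm in $\delta\bar n$. At order $\gamma^2$ or higher this cannot come from two overlaps, because the Compton overlap is $\mathcal O(\gamma^2)$ and convergent. The remaining candidate is a Bessel logarithm $\log x_2$ in the central overlap. Its suppression by powers of $x_2\simeq k\bar k/(2\omega_1)$ could be offset by $\Delta_1$ in the conjugate waveform.

The coefficient of this logarithm is the residue on the pole of $\ell_1$,

$$
e^{-\mathrm i(k-\ell_1)\cdot B}\,\frac{\ell_1^2\,(\bar k/k)^2}{(k-\ell_1)(\bar k-\bar\ell_1)},\tag{5.3}
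$$

averaged over the circle $\ell_1\bar\ell_1=-x_2^2$. The term of order $x_2^{2s}\propto(k\bar k)^{2s}$ has $s\ge2$, and at most $s+1$ inverse powers of either $k$ or $\bar k$. It is thus a polynomial times $e^{-\mathrm ik\cdot B}$. The contact part of the conjugate waveform is also polynomial, so the $k$ integral vanishes for $B\neq0$. Hence $N_{\rm1SF}$ has no logarithm at order $\gamma^2$ or higher.

## 6 Results

### 6.1 On-shell action

Suppose the two Compton amplitudes are eikonal through spin orders $n_1$ and $n_2$. Eqs. (3.4) and (4.8) then give, through order $\mathbf a_1^{n_1}\mathbf a_2^{n_2}$,

$$
\boxed{\,N_{\rm1SF}=\frac{32G^3m_1^2m_2^2\gamma^2}{3|B|^2}\Big[1+F\Big(\frac{\mathrm ia_1}{B},\frac{a_{1\parallel}}{|B|}\Big)+F\Big(\frac{\mathrm ia_2}{B},\frac{a_{2\parallel}}{|B|}\Big)\Big]+\mathcal O(\gamma)\,}\tag{6.1}
$$

with $F=3\Sigma/4$.

To sum eq. (4.7), use $\sum_r(r+m)!\,t^r/r!=m!/(1-t)^{m+1}$ for $r$ and $r'$. The remaining sum is the standard series $\sum_m(2X)^{2m}/\binom{2m}{m}$. This yields

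$$
F=\frac34\int_0^1\!\frac{\mathrm d\xi\,(1-\xi)^3}{\xi\,|1-2\xi u|^2}\Big[4\xi^2|u|^2+\frac{X^2}{1-X^2}+\frac{X\arcsin X}{(1-X^2)^{3/2}}\Big],\qquad X^2=\frac{4\xi(1-\xi)\lambda^2}{|1-2\xi u|^2}.\tag{6.2}
$$

For transverse spin the integral is elementary:

$$
F(u,0)=\frac{3|u|^2}{2}\,\frac{\kappa(2u)-\kappa(2\bar u)}{u-\bar u},\qquad\kappa(c)=\frac{c-\frac52c^2+\frac{11}6c^3+(1-c)^3\log(1-c)}{c^4}.\tag{6.3}
$$

For general orientation the expansion begins

$$
\begin{aligned}
F={}&\tfrac3{20}|u|^2+\tfrac65\lambda^2+\big(\tfrac1{10}|u|^2+\tfrac45\lambda^2\big)(u+\bar u)+\tfrac3{35}|u|^2(u^2+|u|^2+\bar u^2)\\
&+\tfrac8{35}\lambda^2(3u^2+4|u|^2+3\bar u^2)+\tfrac{16}{21}\lambda^4+\dots
\end{aligned}\tag{6.4}
$$

The range of validity is as follows.

1. For arbitrary orientations and $n_1,n_2\le4$, eq. (6.1) holds for Kerr with no assumption about contact terms.
2. For transverse spins, which include aligned spins, it holds at all orders for eikonal amplitudes. For all Regge-bounded amplitudes it holds after adding $T_1+T_2$.
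3. For transverse spins and $n_2\le4$, no $\log\gamma$ appears at order $\gamma^2$ or higher, for every $n_1$ and every choice of $\Delta_1$. The logarithm thus cancels at all orders in one spin, in line with the conjecture of ref. [7]. Higher powers of $\gamma$ can survive: if $\Delta_1\sim\omega^J$ with $J>2$, the $\gamma^J$ term is eq. (5.1).

The function $F$ has a geometric interpretation. For body 1, put $t=2\xi-1$. The integrand of eq. (6.2) is regular unless

$$
|(b+\mathrm ia_2)-\mathrm ita_1|^2\le(1-t^2)\,a_{1\parallel}^2\tag{6.5}
$$

for some $|t|\le1$. These discs fill an ellipse with semi-axes $|\mathbf a_1|$ and $|a_{1\parallel}|$, which is the transverse projection of the Kerr disc. So $F$ is analytic as long as the centre of the other body's shock wave misses the disc.

### 6.2 Scattering angle

For aligned spins let $a_i$ denote the signed lengths, so that $B=|b|+a_1+a_2$. The angle is $-\partial N/\partial|L|$ [1], with $|L|\to E|b|/2$ and $E^2\to2m_1m_2\gamma$. Eq. (6.1) gives

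$$
\theta_{\rm1SF}\to\frac{32}{3}\Big(\frac{GE}{B}\Big)^3\Big[1+g\Big(\frac{a_1}{B}\Big)+g\Big(\frac{a_2}{B}\Big)\Big],\tag{6.6}
$$

where $g=F+\frac12u\,\mathrm dF/\mathrm du$ for real $u$. Explicitly,

$$
\begin{aligned}
g(u)&=\sum_{n\ge2}\frac{9\cdot2^{n-2}(n-1)}{n(n+1)(n+3)}\,u^n\\
&=\frac{3(1-2u)(1+2u-2u^2)}{16u^3}\log(1-2u)+\frac3{8u^2}+\frac3{8u}-\frac74 .
\end{aligned}\tag{6.7}
$$

Write eq. (6.6) as $\frac{32}3(GE/|b|)^3\sum\Theta_{n_1n_2}a_1^{n_1}a_2^{n_2}/|b|^{n}$, with $n=n_1+n_2$. Expanding the inverse powers of $B$ gives

$$
\Theta_{n_1n_2}=\frac{(-1)^n(n+2)!}{2\,n_1!\,n_2!}\,(1+\varphi_{n_1}+\varphi_{n_2}),\qquad\varphi_j=\sum_{r=2}^j\frac{2(-1)^rj!\,g_r}{(r+2)!\,(j-r)!},\tag{6.8}
$$

where $g_r$ are the Taylor coefficients of $g$. In particular $(\varphi_0,\dots,\varphi_4)=(0,0,\frac1{20},\frac1{10},\frac{53}{350})$. Beyond total order four, the coefficients that are independent of contact terms are

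$$
\Theta_{41}=-\tfrac{1209}{10},\quad\Theta_{32}=-\tfrac{483}2,\quad\Theta_{42}=\tfrac{2523}5,\quad\Theta_{33}=672,\quad\Theta_{43}=-\tfrac{7884}5,\quad\Theta_{44}=4104 .\tag{6.9}
$$

### 6.3 Checks

The only two-loop input used above is the spinless coefficient $32/3$. Eq. (6.8) then gives

$$
\begin{gathered}
\Theta_{10}=-3,\quad\Theta_{20}=\tfrac{63}{10},\quad\Theta_{11}=12,\quad\Theta_{30}=-11,\\
\Theta_{21}=-\tfrac{63}2,\quad\Theta_{40}=\tfrac{1209}{70},\quad\Theta_{31}=66,\quad\Theta_{22}=99 .
\end{gathered}\tag{6.10}
$$

Substituting $a_\pm=a_1\pm a_2$ into eq. (1.1) produces the same eight numbers. The comparison is legitimate because eq. (1.1) depends on the masses only through $E$, so the probe sectors do not contribute to it.

Eq. (5.1) can be tested on a quadrupolar tidal operator, for which $\Delta\propto\omega^4$. It predicts

$$
\frac{N^{\rm tidal}_{\rm1SF}}{N^{\rm tidal}_{\rm2PM}}\to\frac{2\pi Gm_1\gamma}{|b|}\,\frac{\int_0^\infty\mathrm dx\,x^5K_2(x)^2}{\int_0^\infty\mathrm dx\,x^4K_2(x)^2}=\frac{32768}{1575\pi}\,\frac{Gm_1\gamma}{|b|}.\tag{6.11}
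$$

This is the ratio implied by the leading large-$\gamma$ terms of the tidal angle in ref. [22].

We have not compared the misaligned-spin terms with the ancillary files of refs. [1, 6], nor $\Theta_{41}$ and $\Theta_{32}$ with ref. [7].

## 7 Conclusions

At high energy the spin dependence of the 3PM-1SF action has three sources. Each body is displaced by its transverse spin, which turns $b$ into $B$. Each body scatters the other's field through wide angles, which gives the function $F$ and is independent of contact terms. Contact terms enter at leading power only through their Regge limit, in the tail integral (5.1). The first two sources account for all the coefficients found in ref. [1] and continue them to all orders.

The dispersion relation (3.1) holds at every power of $1/\gamma$. Recovering the full velocity dependence would require the central overlap and the double causality cut at subleading powers, where they no longer cancel against a spinless system. It would also be useful to evaluate eq. (5.1) on contact terms matched to black hole perturbation theory [18, 23]. This would give the leading high-energy behaviour they imply beyond quartic order.

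## A The double causality cut

Let $\mathcal G[U,V,U']$ be the trilinear form in eq. (2.5), with $V$ in the twice-differentiated slot. We show that $\mathcal G-\mathcal G_0$ is finite and $\mathcal O(\gamma)$.

First write $N^{(1)}=c(\gamma)+\tilde N$. The function $c$ contains the pole in $\epsilon$ and is independent of $b$ and the spins. Its flow on body $i$ translates $b_i$ within the plane of $v_1$ and $v_2$. Terms with two or three factors of $c$ therefore vanish.

Among the terms with one factor, $\mathcal G[\tilde N,c,\tilde N]\propto c'\,\Delta v_1\cdot\Delta v_2\propto Q^2$. The term $\mathcal G[c,\tilde N,\tilde N]$ is a combination of $v_1\cdot\delta_2Q$ and $v_2\cdot\delta_2Q$, where $\delta_2$ is the 1PM change in the data of body 2. Differentiating $v_i\cdot Q=0$ shows that these equal $0$ and $-\Delta v_2\cdot Q\propto Q^2$. The third term is its mirror image. All terms containing $c$ thus depend only on $\gamma$ and $Q^2$, and cancel against the reference in $D$ dimensions. The rest is finite and can be evaluated with eq. (2.1).

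Apart from $\gamma$, eq. (2.1) depends on transverse invariants such as $|b|^2=-\epsilon(\cdot,b,v_1,v_2)^2/(\gamma^2-1)$. Vary the data of each body by amounts of order one in its own rest frame. The numerators of these invariants have no higher boost weight than their denominators, so the invariants and their derivatives stay bounded. The derivatives of $\gamma$ are $\mathcal O(\gamma)$. Each Poisson tensor is independent of $\gamma$ in its own rest frame.

It follows that $\mathcal G[U,V,U']$ grows at most like the product of its arguments. Corrections to $N^{(1)}$ of relative order $\gamma^{-2}$ then change $\mathcal G$ by $\mathcal O(\gamma)$, and we may replace

$$
\tilde N\to-4G\,s\log|\mathcal B|,\qquad s=p_1\cdot p_2,\qquad\mathcal B=\frac{(J_2\cdot p_1-J_1\cdot p_2)_\perp}{s}.\tag{A.1}
$$

Here $J_i$ is the total angular momentum tensor of body $i$. One finds $\mathcal B=b+\mathrm i(a_1+a_2)\tanh\eta=B+\mathcal O(\gamma^{-2})$.

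The function (A.1) depends only on the Poincaré generators of the two bodies, whose brackets take the same form with and without spin. So $\mathcal G$ is one and the same function of $(p_i,J_i)$ for both systems. It is homogeneous of degree two in each pair $(p_i,J_i)$ and regular at $m_i^2=0$. Apart from its dependence on $|\mathcal B|$, it is polynomial in $J_i$.

Use translations to set $(J_1\cdot p_2)_\perp=0$ and $p_1\cdot J_i\cdot p_2=0$. Besides $s$ and $\mathcal B$, the remaining variables are $m_i^2$, $(J_i\cdot p_i)_\perp$ and the purely transverse component $m_ia_{i\parallel}$ of $J_i$. Each has positive degree, stays bounded as $\gamma\to\infty$, and occurs with non-negative powers.

By homogeneity, a term containing any of these variables has at most one power of $s$. The $s^2$ term therefore depends only on $\mathcal B$ and cancels in $\mathcal G-\mathcal G_0$, as claimed.

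## B Regge behaviour of contact terms

The variables of section 2.2 satisfy the Gram identity

$$
\mathcal Q:=(w-y_\ell)(w-y_k)+\tau=\xi w^2 .\tag{B.1}
$$

By rotational invariance it suffices to check this at $\alpha=\bar\alpha=0$, where it follows directly from eq. (2.6). The use of such an identity to remove spurious poles follows ref. [19]. Our choice of reduction is designed to preserve the Regge limit.

Divide the $j$th power of the exponent, as a polynomial in $w$, by the monic quintic $w^3\mathcal Q$:

$$
(y_\ell+y_k-2w)^j=R_j+w^3\mathcal Q\,S_j,\qquad\deg_wR_j\le4 .\tag{B.2}
$$

Both $R_j$ and $S_j$ are polynomials in $w,y_\ell,y_k,\tau$, and $S_j=0$ for $j\le4$. The amplitude $f_{++}=(Gm\,\Xi/\xi)\sum_jR_j/j!$ has no spurious pole, because $\Xi w^4$ has none. By eq. (B.1) it corresponds to

$$
\Delta=-Gm\,\Xi\,w^5\sum_{j\ge5}S_j/j!\,.\tag{B.3}
$$

This has the form (2.8), so the physical residues are unchanged. For $a_\parallel=0$ the variables $w,y_\ell,y_k,\tau$ stay finite in the Regge limit. Hence $\Delta=\mathcal O(1)$, and the amplitude is eikonal at every spin order.

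Now take any $\Delta$ of the form (2.8), again with $a_\parallel=0$. Eq. (B.1) implies

$$
(\mathbf a^2\omega^2)^l\,\mathcal Q=(\mathbf a^2\omega^2)^{l-1}\,\tau w^2 .\tag{B.4}
$$

Since $\mathcal Q$ is monic in $\tau$, we can use this to eliminate $\tau$ from all terms with $l\ge2$, starting from the highest $l$. The $l=1$ term remains divisible by $w^2$ throughout.

In the Regge limit $w$, $y_\ell$ and $y_k$ are independent variables. Regge-boundedness therefore forces all the reduced terms with $l\ge2$ to vanish. The $\omega^2$ term of $\Delta$ is then divisible by $w^2$, as used in section 5.
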